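\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Dbar}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Lower bounds on maximal determinants\\ of binary matrices of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $D(n)$ for the largest determinant of a $\{\pm1\}$-matrix of order $n$,
and put $\Dbar(n)=D(n)/n^{n/2}$. Let $n=h+d$, where $h$ is the largest
order of a Hadamard matrix not exceeding $n$. Brent, Osborn and Smith proved
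\[
\Dbar(n)\ge\left(\frac{2}{\pi e}\right)^{d/2}=(0.4839\ldots)^d
\]
when $d\le3$ or $n$ is sufficiently large, and conjectured it for all $n$.
We prove their conjecture, and show that a matrix satisfying the bound can
be found from a Hadamard matrix of order $h$ in deterministic polynomial time.
We then prove the stronger inequality
\[
\Dbar(n)\ge 2^{-d}\quad\text{for all } n\ge1 .
\]
In particular, the bound $\Dbar(n)\ge1/2$ conjectured by Rokicki
\emph{et al.}\ holds whenever $n-1$ is a Hadamard order. The proofs are
probabilistic. For the stronger inequality, the border added to the Hadamard
matrix is drawn from a distribution adapted to that matrix.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a \emph{sign matrix} we mean a matrix with entries in $\{\pm1\}$.
The largest determinant $D(n)$ of a sign matrix of order $n$ is at most
$n^{n/2}$, by Hadamard's inequality~\cite{Hadamard}, and the matrices
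attaining this value are the Hadamard matrices. We study the ratio
$\Dbar(n):=D(n)/n^{n/2}$ in terms of the distance $d=n-h$ from $n$ down to the
nearest Hadamard order $h$. The Hadamard conjecture would give $d\le3$.

The general bounds of Clements and Lindstr\"om~\cite{CL} and of Brent and
Osborn~\cite{BO} tend to zero as $n\to\infty$, even if $d\ge1$ is fixed.
For $d=1$ a constant bound follows from the work of Brown and
Spencer~\cite{BS} and Best~\cite{Best} on the excess of Hadamard matrices.
Brent, Osborn and Smith~\cite{BOS} (see also~\cite{BOS2}) extended that
method to all $d$, and proved that
\begin{equation}\label{eq:BOS}
\Dbar(n)\ge\left(\frac{2}{\pi e}\right)^{d/2}
\end{equation}
if $d\le3$ or $n\ge10^{45}$. They conjectured that~\eqref{eq:BOS} holds for
every $n$, asked whether their construction can be derandomized, and suggested
that the constant $2/(\pi e)$ is not optimal. The recent
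survey~\cite[\S5.2]{EKLO} still quotes their result as the best general
bound for $n\equiv2\pmod 4$. Progress since then has been on the size of $d$:
see Du and Jiang~\cite{DJ}, and Young's bound $O(8^{\log^*n})$ on the gaps
between Hadamard orders, as reported in~\cite[Appendix~D]{trade}. Such results
can be combined with any bound in terms of $d$, including ours.

Our concern is with explicit bounds that hold for \emph{every} $n$.
The main result is
\begin{equation}\label{eq:main}
\Dbar(n)\ge2^{-d}\quad\text{for all } n\ge1,
\end{equation}
with strict inequality if $d>0$. This removes the threshold
from~\eqref{eq:BOS} and enlarges the base at the same time.

The paper is arranged as follows:

\smallskip\noindent
\S\ref{sec:notation}: Notation\\
\S\ref{sec:Schur}: The Schur complement\\
\S\ref{sec:binomial}: Some binomial estimates\\
\S\ref{sec:construction}: The probabilistic constructions\\
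\S\ref{sec:gaps}: Gaps between Hadamard orders\\
\S\ref{sec:prelim}: Preliminary results\\
\S\ref{sec:bounds}: Probabilistic lower bounds\\
\S\ref{sec:numerical}: Numerical examples

\smallskip
The theorems are stated and proved in \S\ref{sec:bounds}. Here is an outline.

Theorem~\ref{thm:step} compares consecutive orders. It says that
\[
D(m+1)\ge\mu(m)D(m)\quad\text{for all } m\ge1,
\]
where $\mu(m)-1\sim\sqrt{2m/\pi}$ is the mean absolute value of a sum of $m$
random signs. We use the border of~\cite{Best,BOS,BS}: a random column, and a
row of signs determined by it. Our observation is that the expected
gain from this border is the same for every nonsingular sign matrix, Hadamard
or not. Thus rows and columns can be added one at a time.
This proves~\eqref{eq:BOS} for all $n$, by a deterministic algorithm
(Corollary~\ref{cor:conj}). It also proves~\eqref{eq:main} for $n\le1360$.

For larger $n$ a uniformly random column is not good enough. It yields the
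constant $\sqrt{2/\pi}=0.7978\ldots$, and~\eqref{eq:main} requires
$\sqrt e/2=0.8243\ldots$. Theorem~\ref{thm:two} reaches $0.83$ by choosing the
column $b$ in two stages. If $A$ is the Hadamard matrix, we pick a random
sign vector $\xi$ and let $b$ be a noisy version of $\sgn(A\xi)$. Each entry
of $A^Tb$ then has a bias towards the corresponding entry of $\xi$, which
keeps it away from zero. This is one round of alternating maximisation, and
the bias is the Onsager term familiar from iterations such as
Bolthausen's~\cite{Bolthausen}. No result of that theory is used. We need an
explicit error term that is already small at $h=1360$, and most of our work
goes into obtaining it.

Theorem~\ref{thm:all} deduces~\eqref{eq:main}. Only this last step uses known
Hadamard orders and tables of prime gaps. For $d=1$ it gives the bound
$\Dbar(n)\ge1/2$ conjectured by Rokicki \emph{et al.}~\cite{Rokicki}.
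We do not prove their conjecture for $d\ge2$, nor do we determine the best base
in~\eqref{eq:main}. Remark~\ref{rem:limit} shows how far bordering could go.

\section{Notation}\label{sec:notation}

Throughout, $\ve_1,\ve_2,\ldots$ are independent uniform signs,
$S_m=\ve_1+\cdots+\ve_m$, and
\[
\mu(m):=1+\E|S_m|,\qquad c_0:=\sqrt{2/\pi}.
\]
For a Hadamard order $h\ge4$, this $\mu(h)$ is the same as in~\cite{BOS}.
We write $Z$ for a standard normal variable, independent of everything else,
with density $\varphi$ and distribution function $\Phi$. We put
$t_+=\max(t,0)$ and $\sgn(0)=1$, and apply $\sgn$ to vectors entrywise.

For a random variable, $\|X\|_2=\E[X^2]^{1/2}$. For a matrix, $\|L\|$ and
$\|L\|_F$ are the spectral and Frobenius norms. If $X$ is a function of
a sign vector $\xi$, then
\[
\nabla_kX:=\tfrac12\bigl(X|_{\xi_k=1}-X|_{\xi_k=-1}\bigr),\qquad
|\nabla X|^2:=\sum_k(\nabla_kX)^2 .
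\]

\section{The Schur complement}\label{sec:Schur}

The following reduction is taken from~\cite[\S\S3, 5]{BOS}.

\begin{lemma}\label{lem:Schur}
Let $A$, $B$, $C$ be sign matrices of sizes $m\times m$, $m\times d$,
$d\times m$, with $A$ nonsingular. Then $A$ is a submatrix of a sign matrix
$\widetilde A$ of order $m+d$ with
\[
|\det\widetilde A|\ge|\det A|\,\bigl|\det(I+CA^{-1}B)\bigr| .
\]
\end{lemma}
\begin{proof}
By Schur's formula, the right side is the absolute value of the determinant of
$\left[\begin{smallmatrix}A&B\\ C&-I\end{smallmatrix}\right]$.
This absolute value is a convex function of each entry, so the zero entries
can be changed to signs, one by one, without decreasing it.
\end{proof}

\section{Some binomial estimates}\label{sec:binomial}

We recall Wallis's inequalities
\begin{equation}\label{eq:Wallis}
\frac{c_0}{\sqrt{2k+1}}<4^{-k}\binom{2k}{k}<\frac{c_0}{\sqrt{2k}}\qquad(k\ge1).
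\end{equation}
The middle term is the largest probability of any value of $S_{2k}$, and also
of any value of $S_{2k-1}$.

\begin{lemma}\label{lem:mu}
The function $\mu$ is nondecreasing, and $\mu(m)>1+c_0m/\sqrt{m+1}$ for
$m\ge1$.
\end{lemma}
\begin{proof}
Both statements follow from~\eqref{eq:Wallis} and the classical identity
$\E|S_{2k-1}|=\E|S_{2k}|=2k\,4^{-k}\binom{2k}{k}$ (see~\cite{Best,BS}).
\end{proof}

Next we give a normal approximation for biased signs. The method is standard,
but we need small constants.

\begin{lemma}\label{lem:normal}
Let $S$ be a sum of independent signs with means $m_j$, where
$|m_j|\le\theta$. If $V:=\sum_j(1-m_j^2)\ge100$, then for every real $u$,
\[
\Bigl|\,\E|S-u|-\E\bigl|\E[S]-u+\sqrt V Z\bigr|\,\Bigr|
\le0.23\,\theta+\frac{0.53}{\sqrt V}\,.
\]
\end{lemma}
\begin{proof}
Let $v_j=1-m_j^2$, let $\rho_j$ be the characteristic function of the $j$-th
sign minus its mean, and let $\rho=\prod_j\rho_j$. Since
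$|x|=\frac2\pi\int_0^\infty(1-\cos tx)\,t^{-2}\,dt$, the left side is at most
$2J/\pi$, where
\[
J=\int_0^\infty\bigl|\rho(t)-e^{-Vt^2/2}\bigr|\,\frac{dt}{t^2}\,.
\]
We have $|\rho_j(t)|^2=1-v_j\sin^2t$, so $|\rho_j(t)|$ and $e^{-v_jt^2/2}$ are
both at most $\exp(-\frac12v_j\sin^2t)$. The third and fourth central moments
of the $j$-th sign are $-2m_jv_j$ and $v_j(1+3m_j^2)$. By Taylor's theorem,
for $t\ge0$,
\[
\bigl|\rho_j(t)-e^{-v_jt^2/2}\bigr|
\le\frac{\theta v_jt^3}{3}+\frac{v_j(1+3m_j^2)t^4}{24}+\frac{v_j^2t^4}{8}
=v_j\Bigl(\frac{\theta t^3}{3}+\frac{t^4}{6}\Bigr).
\]
Exchanging one factor at a time gives
\[
\bigl|\rho(t)-e^{-Vt^2/2}\bigr|
\le V\Bigl(\frac{\theta t^3}{3}+\frac{t^4}{6}\Bigr)e^{-\frac12(V-1)\sin^2t}.
\]
For $|t|\le0.4$ we have $\sin^2t\ge0.947t^2$. Also $0.947(V-1)\ge0.937V$.
Thus $[0,0.4]$ contributes to $J$ at most
\[
\int_0^\infty V\Bigl(\frac{\theta t}{3}+\frac{t^2}{6}\Bigr)e^{-0.937Vt^2/2}\,dt
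\le0.356\,\theta+\frac{0.231}{\sqrt V}\,.
\]
For $t>0.4$ we estimate $\rho$ and the Gaussian separately. On the intervals
$|t-k\pi|\le0.4$, $k\ge1$, the contribution of $\rho$ is at most
\[
\sum_{k\ge1}\frac{1}{k^2(\pi-0.4)^2}\Bigl(\frac{2\pi}{0.947V}\Bigr)^{1/2}
\le\frac{0.564}{\sqrt V}\,.
\]
For all other $t>0.4$ we have $|\rho(t)|\le e^{-0.075V}$, and the Gaussian
satisfies this bound for every $t>0.4$. These terms contribute at most
$5e^{-0.075V}\le0.028/\sqrt V$. Hence $J\le0.356\,\theta+0.823/\sqrt V$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $h\ge100$, $g\in C^2$ and $\int(1+|u|)|g''(u)|\,du<\infty$, then
\[
\bigl|\E[g(S_h/\sqrt h)]-\E[g(Z)]\bigr|\le\frac{0.265}{h}\int|g''| .
\]
\end{lemma}
\begin{proof}
The function $g(t)-\frac12\int|t-u|g''(u)\,du$ is affine. Apply
Lemma~\ref{lem:normal} with $\theta=0$ and $V=h$, and rescale.
\end{proof}

\section{The probabilistic constructions}\label{sec:construction}

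In both constructions the new column is a random sign vector $b$, and the new
row is $c^T$, where $c=\sgn(A^Tb)$. They differ in the distribution of $b$.

\subsection{The one-stage construction}

\begin{lemma}\label{lem:one}
Let $A$ be a nonsingular sign matrix of order $m$, and let $b$ be uniform on
$\{\pm1\}^m$. Then $\E[1+c^TA^{-1}b]=\mu(m)$.
\end{lemma}
\begin{proof}
Fix $i$. The signs $a_{ji}b_j$ $(1\le j\le m)$ are independent and uniform,
and $c_i$ is the sign of their sum. So the $m$ numbers $\E[a_{ji}b_jc_i]$ are
equal, and they add up to $\E|S_m|$. In other words
$\E[bc^T]=m^{-1}\E|S_m|\,A$. Therefore
$\E[c^TA^{-1}b]=\tr(A^{-1}\E[bc^T])=\E|S_m|$.
\end{proof}

\subsection{Details of the two-stage construction}\label{subsec:details}

For the rest of this section, $A$ is a Hadamard matrix of order $h\ge1360$, and
\[
\eta:=h^{-1/2}<0.02712,\qquad f(t):=2\Phi(3t)-1 .
\]
Choose $\xi$ uniformly from $\{\pm1\}^h$ and put $x=\eta A\xi$. Given $\xi$,
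let $b_1,\ldots,b_h$ be independent signs with means $f(x_1),\ldots,f(x_h)$.
Put $y=\eta A^Tb$. Since $A^{-1}=\eta^2A^T$,
\begin{equation}\label{eq:gain}
c^TA^{-1}b=\eta\sum_{i=1}^h|y_i| .
\end{equation}

The function $f$ is odd, and $f'(t)=6\varphi(3t)$. Hence
\[
0<f'<2.4,\qquad\int(f')^2=\frac{6}{\sqrt\pi}\,,\qquad
\int(f'')^2=\frac{27}{\sqrt\pi}\,.
\]
We shall use the constants
\begin{align*}
\alpha_0&:=\E[Zf(Z)]=\sqrt{9/(5\pi)}=0.75693\ldots,\\
q_0&:=\E[f(Z)^2]=\tfrac2\pi\arcsin\tfrac9{10}=0.71286\ldots,\\
\sigma_0&:=\sqrt{1-q_0}=0.53584\ldots,\qquad
w_0:=q_0-\alpha_0^2=0.13990\ldots.
\end{align*}

We estimate each $\E|y_i|$ separately. Negating a row of $A$ does not change
the distribution of $y$, because $f$ is odd, and permuting the columns only
permutes the $y_i$. So we may assume that $i=1$ and that \emph{the first
column of $A$ consists of ones}. Then $y_1=\eta\sum_jb_j$. Given $\xi$, it
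has mean $F$ and variance $\eta^2V$, where
\[
F:=\eta\sum_jf(x_j),\qquad V:=\sum_j\bigl(1-f(x_j)^2\bigr).
\]
Put $\Delta:=\sigma_0^2-\eta^2V$ and $x_j':=x_j-\eta\xi_1$. Finally write
\[
F=\xi_1P+Y,
\]
where $P$ and $Y$ depend only on $(\xi_2,\ldots,\xi_h)$. Explicitly,
\[
P=\frac1h\sum_j\delta(x_j'),\qquad
Y=\frac\eta2\sum_j\bigl(f(x_j'+\eta)+f(x_j'-\eta)\bigr),
\]
where $\delta(t):=(f(t+\eta)-f(t-\eta))/(2\eta)$ is an even function. Note that
$Y$ is an odd function of $(\xi_2,\ldots,\xi_h)$.

\subsection{Properties of the construction}

\begin{lemma}\label{lem:corr}
\emph{(a)} If $g$ is odd and $j\ne j'$, then $\E[g(x_j)g(x_{j'})]=0$.
In particular $\E[bb^T]=I$.

\emph{(b)} If $g$ is even and $\widehat g_h:=\E[g(\eta S_h)\ve_1\cdots\ve_h]$, then
\[
\Var\Bigl[\frac1h\sum_jg(x_j)\Bigr]\le\frac{\Var[g(x_1)]}{h-3}+\widehat g_h^{\,2},
\qquad
\Var\Bigl[\frac1h\sum_jg(x_j')\Bigr]\le\frac{\Var[g(x_1')]}{h-3}\,.
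\]
\end{lemma}
\begin{proof}
By symmetry, the Walsh expansion of $g(x_j)$ has the form
\[
g(x_j)=\sum_{T\subseteq\{1,\ldots,h\}}\widehat g_{|T|}\prod_{k\in T}a_{jk}\xi_k .
\]
Here $\widehat g_l=0$ unless $l$ has the same parity as $g$, and
$\Var[g(x_j)]=\sum_{l>0}\binom hl\widehat g_l^{\,2}$. Two rows of $A$ agree in
exactly $h/2$ places. So the covariance of $g(x_j)$ and $g(x_{j'})$ is
$\sum_{l>0}r_l\binom hl\widehat g_l^{\,2}$, where $r_l\binom hl$ is the
coefficient of $z^l$ in $(1-z^2)^{h/2}$. This coefficient vanishes for odd $l$,
which proves~(a).

For even $l$ we have $r_l=(-1)^{l/2}\binom{h/2}{l/2}/\binom hl$. Thus $r_l<0$ if
$l\equiv2\pmod4$, and $r_h=1$. Also $r_l=r_{h-l}$ and
$|r_{l+2}/r_l|=(l+1)/(h-l-1)$, so
\[
r_l\le r_4=\frac{3}{(h-1)(h-3)}\qquad(2\le l\le h-2).
\]
The first inequality in~(b) follows, since $(1+(h-1)r_4)/h=1/(h-3)$.

For the second, $\binom hl$ is replaced by $\binom{h-1}{l}$ and the polynomial
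by $(1-z)(1-z^2)^{h/2-1}$. For even $l$, this multiplies both the binomial
coefficient and the coefficient of $z^l$ by $1-l/h$. So the $r_l$ are
unchanged, and the term $l=h$ is absent.
\end{proof}

For a function $g\in C^2$, define the second difference
\[
\Lambda g(t):=\frac{g(t+2\eta)-2g(t)+g(t-2\eta)}4
=\frac14\int(2\eta-|u|)_+\,g''(t+u)\,du .
\]
The kernel $(2\eta-|u|)_+$ has integral $4\eta^2$, and its translates by
$2\eta\Z$ add up to $2\eta$. Suppose that $X$ takes values in a coset of
$2\eta\Z$, each with probability at most $p$. Then, using the
Cauchy--Schwarz inequality for the second estimate,
\begin{equation}\label{eq:second}
\E|\Lambda g(X)|\le\frac{p\eta}2\int|g''|,\qquad
\E[\Lambda g(X)^2]\le\frac{p\eta^3}2\int(g'')^2 .
\end{equation}

\begin{lemma}\label{lem:grad}
We have $|\nabla Y|\le1.2+R$, where $R\ge0$ and $\|R\|_2\le2.47\eta$.
\end{lemma}
\begin{proof}
Let $z_j=\frac14(f(x_j+2\eta)-f(x_j-2\eta))$, so $0\le z_j\le2.4\eta$, and let
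$Q=\sum_j\Lambda f(x_j)$. Negating $\xi_k$ changes $x_j$ to $x_j-2\eta e$,
where $e=a_{jk}\xi_k$. For either value of $e$,
\[
\tfrac12\bigl(f(x_j)-f(x_j-2\eta e)\bigr)=ez_j-\Lambda f(x_j).
\]
Hence $\nabla_kF=\eta\sum_ja_{jk}z_j-\eta\xi_kQ$. For $k\ge2$ the $k$-th column
of $A$ has sum zero, so we may replace $z_j$ by $z_j-1.2\eta$ in this formula.
The resulting vector has length at most $1.2$, and $\eta A$ is orthogonal. Thus
\[
\Bigl(\sum_{k\ge2}(\nabla_kF)^2\Bigr)^{1/2}\le1.2+|Q| .
\]
Now $Y$ is the average of $F$ over $\xi_1$, so we can take $R$ to be the average
of $|Q|$ over $\xi_1$. The function $\Lambda f$ is odd. By
Lemma~\ref{lem:corr}(a), and~\eqref{eq:second} with $p=c_0\eta$,
\[
\E[R^2]\le\E[Q^2]=h\,\E[\Lambda f(x_1)^2]
\le\frac{c_0}2\cdot\frac{27}{\sqrt\pi}\,\eta^2<(2.47\eta)^2 .\qedhere
\]
\end{proof}

\subsection{Means and variances}

\begin{lemma}\label{lem:moments}
The following inequalities hold:
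\begin{align}
|\E[P]-\alpha_0|&\le0.92\eta^2,&\Var[P]&\le0.781\eta^2,\label{eq:P}\\
\E[Y^2]&\ge w_0-4.7\eta^2,&\|Y\|_2&\le0.378,\label{eq:Y}\\
|\E[\Delta]|&\le2.5\eta^2,&\E[\Delta^2]&\le0.221\eta^2.\label{eq:Delta}
\end{align}
\end{lemma}
\begin{proof}
Put $\alpha=\E[x_1f(x_1)]$ and $q=\E[f(x_1)^2]$. We first compare these with
$\alpha_0$ and $q_0$. The second derivative of $tf(t)$ is $(2-9t^2)f'(t)$,
whose absolute value has integral $2\,\E|2-Z^2|\le2\sqrt3$. For $g=f^2$, the
odd function $g'=2ff'$ is log-concave on $(0,\infty)$, hence unimodal there,
and $g'(t)\le2f'(0)\,tf'(t)\le24\varphi(0)\varphi(1)$. Therefore
$\int|g''|=4\max g'<9.3$. Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:alphaq}
|\alpha-\alpha_0|\le0.92\eta^2,\qquad|q-q_0|\le2.5\eta^2 .
\end{equation}

By symmetry, $\E[a_{jk}\xi_kf(x_j)]=\eta\alpha$ for all $j,k$. So
$\E[\delta(x_1')]=\E[P]=\E[\xi_1F]=\alpha$. Next,
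$\delta(t)^2\le(2\eta)^{-1}\int_{t-\eta}^{t+\eta}(f')^2$, and $x_1'$ takes
values in a coset of $2\eta\Z$, each with probability at most $c_0\eta$. Thus
$\E[\delta(x_1')^2]\le\frac12c_0\int(f')^2<1.3505$. Since $\alpha^2>0.5719$,
Lemma~\ref{lem:corr}(b) gives $\Var[P]\le0.7786/(h-3)$. This
proves~\eqref{eq:P}.

By Lemma~\ref{lem:corr}(a), $q=\E[F^2]=\E[P^2]+\E[Y^2]$, so
$\E[Y^2]=q-\alpha^2-\Var[P]$. From~\eqref{eq:alphaq} we have
$|q-\alpha^2-w_0|\le3.9\eta^2$, and~\eqref{eq:Y} follows.

Finally $\Delta=h^{-1}\sum_jg(x_j)-q_0$ with $g=f^2$, so $\E[\Delta]=q-q_0$.
As $0\le g\le1$, we have $\Var[g(x_1)]\le q(1-q)<0.2055$. Averaging first over
two of the signs, and using~\eqref{eq:second} with
$p=c_0/\sqrt{h-2}<0.8\eta$, we get
\[
|\widehat g_h|\le\E|\Lambda g(\eta S_{h-2})|\le0.4\cdot9.3\,\eta^2=3.72\eta^2 .
\]
Lemma~\ref{lem:corr}(b) now gives
\[
\E[\Delta^2]\le\frac{0.2055}{h-3}+\frac{3.72^2+2.5^2}{h^2}<\frac{0.221}h\,.\qedhere
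\]
\end{proof}

\section{Gaps between Hadamard orders}\label{sec:gaps}

We need only weak bounds on $d$, but we need them for every $n$. We use
the following known facts.
\begin{enumerate}
\item[(H1)] Every positive multiple of $4$ up to $2392$ is a Hadamard order.
See Egan, Kotsireas, London and \'O Cath\'ain~\cite{EKLO}, who verify the
recent constructions of Alp\"oge, Voinov and Reynolds-Haertle and others.
\item[(H2)] Twice a Hadamard order is a Hadamard order, and so is $2(p+1)$ for
every odd prime $p$ (Sylvester; Paley~\cite{Paley}).
\item[(H3)] If $p<p'$ are consecutive primes, then $p'-p$ is at most $72$ for
$p<150000$, at most $154$ for $p<10^7$, and at most $906$ for $p<10^{15}$
\cite{Nicely,Shanks}.
\item[(H4)] If $q$ is odd and $t\ge\frac23\log_2q+\frac{16}3$ is an integer,
then $2^tq$ is a Hadamard order (Craigen~\cite{Craigen}, in the form given
in~\cite[\S6]{BOS}).
\end{enumerate}

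\begin{lemma}\label{lem:gaps}
Let $n\ge1360$, let $h$ be the largest Hadamard order not exceeding $n$, and
let $d=n-h$. Then
\begin{equation}\label{eq:range}
h\ge1360,\qquad d\le h/299,\qquad d\le\tfrac23\sqrt h .
\end{equation}
\end{lemma}
\begin{proof}
The first inequality follows from (H1). Choose $j\ge0$ with
$1196\cdot2^j\le n<2392\cdot2^j$. By (H1) and (H2), every positive multiple of
$2^{j+2}$ up to $2392\cdot2^j$ is a Hadamard order. So $h\ge1196\cdot2^j$ and
$d<2^{j+2}\le h/299$. If $j\le5$, then also
$d/\sqrt h<4\cdot2^{j/2}/\sqrt{1196}<2/3$.

There remains the third inequality for $n\ge76544$. As $h\ge\frac{299}{300}n$,
it is enough to show that $d\le0.66\sqrt n$. Let $p$ be the largest prime with
$2(p+1)\le n$, and let $p'$ be the next prime. Then $d<2(p'-p)$. By (H3),
$d<144$ for $n\le3\cdot10^5$, $d<308$ for $n\le2\cdot10^7$, and $d<1812$ for
$n\le10^{15}$. Each bound suffices from the end of the preceding range onwards.

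For $n>10^{15}$ take $t=\lceil\frac25\log_2n+\frac{16}5\rceil$. Every
$q\le n/2^t$ satisfies $\frac23\log_2q+\frac{16}3\le t$, so
$2^t\lfloor n/2^t\rfloor$ is a Hadamard order by (H4). Hence
$d<2^t<18.4\,n^{2/5}<0.6\sqrt n$.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

\subsection{An inequality for a smoothed absolute value}

Define the even convex functions
\[
\psi(t):=\E|t+\sigma_0Z|,\qquad
\chi(t):=\tfrac12\bigl(\psi(\alpha_0+t)+\psi(\alpha_0-t)\bigr).
\]
Then $\psi'(t)=2\Phi(t/\sigma_0)-1$ and
$\psi''(t)=2\varphi(t/\sigma_0)/\sigma_0$. With
$s:=\alpha_0/\sigma_0=1.4126\ldots$, we have
\begin{align*}
\chi(0)&=\alpha_0(2\Phi(s)-1)+2\sigma_0\varphi(s)=0.79515\ldots,\\
\beta&:=\tfrac12\chi''(0)=\varphi(s)/\sigma_0=0.27451\ldots,
\end{align*}
and therefore
\begin{equation}\label{eq:value}
\chi(0)+\beta w_0>0.8335 .
\end{equation}
Let $\kappa(t)=\beta t^2/2$ for $|t|\le1/\beta$, and
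$\kappa(t)=|t|-1/(2\beta)$ otherwise.

\begin{lemma}\label{lem:convex}
For all real $t$, $\ \chi(t)\ge\chi(0)+\beta t^2-\beta\kappa(t)^2$.
\end{lemma}
\begin{proof}
Assume $t\ge0$ and put $T=1/(2\beta)$. Since $\kappa(t)\ge(t-T)_+$, it is enough
to prove the inequality with $(t-T)_+$ in place of $\kappa(t)$. For $t\ge T$
the right side is then $t+\chi(0)-1/(4\beta)$. This is less than $t$, because
$1/(4\beta)>0.9$, and $t\le\chi(t)$ by Jensen's inequality.

For $t\le T$, consider $\zeta(t)=\chi(t)-\chi(0)-\beta t^2$. We have
$\zeta(0)=\zeta'(0)=0$, and we have just seen that $\zeta(T)>0$. With
$z=t/\sigma_0$,
\[
\zeta''(t)=2\beta\bigl(e^{-z^2/2}\cosh(sz)-1\bigr).
\]
On $(0,\infty)$ the function $z^{-2}\ln\cosh(sz)$ decreases from $s^2/2>1/2$
to $0$. So $\zeta''$ is first positive and then negative. It follows that
$\zeta$ first increases and then decreases, and so $\zeta\ge0$ on $[0,T]$.
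\end{proof}

\subsection{A tail bound}

\begin{lemma}\label{lem:tail}
With $Y$ as in \S\ref{subsec:details},
$\ \beta\,\E[\kappa(Y)^2]\le0.00224+0.17\eta$.
\end{lemma}
\begin{proof}
If $X$ is an even function of a uniform sign vector, then its Walsh
coefficients $\widehat X(T)$ vanish for odd $|T|$. This gives the Poincar\'e
inequality (cf.~\cite[Ch.~2]{ODonnell})
\[
\E[|\nabla X|^2]=\sum_T|T|\,\widehat X(T)^2\ge2\Var[X].
\]
We apply it to $X=\kappa(Y)$, which is even because $Y$ is odd.

Put $\omega(t)=\min(\beta|t|/\sqrt2,1)$. Since $|\kappa'(t)|=\min(\beta|t|,1)$,
\[
|\kappa(t)-\kappa(t')|^2
\le|t-t'|^2\min\Bigl(\frac{\beta(|t|+|t'|)}2,1\Bigr)^2
\le|t-t'|^2\bigl(\omega(t)^2+\omega(t')^2\bigr).
\]
Take for $t,t'$ the two values of $Y$ obtained by varying $\xi_k$. This gives
$\E[(\nabla_kX)^2]\le2\,\E[\omega(Y)^2(\nabla_kY)^2]$. By
Lemma~\ref{lem:grad} and~\eqref{eq:Y},
\[
\Var[X]^{1/2}\le\bigl\|\omega(Y)\,|\nabla Y|\bigr\|_2
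\le\frac{1.2\beta\|Y\|_2}{\sqrt2}+\|R\|_2\le0.0881+2.47\eta .
\]
Also $\E[X]^2\le(\beta\,\E[Y^2]/2)^2<0.00039$. Finally, for $\eta<0.02712$,
\[
\beta\bigl((0.0881+2.47\eta)^2+0.00039\bigr)\le0.00224+0.17\eta .\qedhere
\]
\end{proof}

\subsection{The expected determinant}

The next lemma passes from one new row and column to $d$ of them. As
in~\cite{BOS} we expand the determinant, but we group the terms by their cycles.

\begin{lemma}\label{lem:det}
Let $A$ be a Hadamard matrix of order $h$, and let $d\ge1$
satisfy~\eqref{eq:range}. Let $(b,c)$ be a random pair of sign vectors with
\[
\E[bb^T]=I,\qquad\E[c^TA^{-1}b]\ge0.83\sqrt h-1 .
\]
Take $d$ independent copies $(b^{(k)},c^{(k)})$. Let $B$ have columns $b^{(k)}$,
and let $C^T$ have columns $c^{(k)}$. Then
\[
\E[\det(I+CA^{-1}B)]\ge(0.83\sqrt h)^d\exp(-1.53\,d^2/h).
\]
\end{lemma}
\begin{proof}
Put $L=A^{-1}\E[bc^T]$ and $t_l=\tr(L^l)$. The random variables $b_j$ are
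orthonormal, so by Bessel's inequality each column of $\E[bc^T]$ has length at
most $1$. Hence $\|L\|_F\le1$. Also
$\sqrt h\ge t_1\ge0.83\sqrt h-1\ge0.8\sqrt h$. Thus
\[
\|L-(t_1/h)I\|_F^2=\|L\|_F^2-t_1^2/h\le0.36,
\]
and so $\|L\|\le0.6+h^{-1/2}<0.63$. For $l\ge2$ it follows that
$|t_l|\le\|L\|_F^2\|L\|^{l-2}\le0.63^{\,l-2}$.

Let $G=I+CA^{-1}B$, and let $E_k$ be the expected determinant of its leading
$k\times k$ submatrix, with $E_0=1$. A diagonal entry of $G$ has mean $1+t_1$.
For $l\ge2$, independence gives
\[
\E[g_{12}g_{23}\cdots g_{l1}]
=\E\,\tr\prod_{k=1}^l\bigl(A^{-1}b^{(k)}(c^{(k)})^T\bigr)=t_l ,
\]
and the products along disjoint cycles are independent. Classifying the
permutations of $\{1,\ldots,k+1\}$ by the cycle containing $k+1$, we obtain
\[
E_{k+1}=(1+t_1)E_k+\sum_{j=1}^k(-1)^j\,k(k-1)\cdots(k-j+1)\,t_{j+1}E_{k-j}.
\]
We claim that, for $0\le k<d$,
\begin{equation}\label{eq:ratio}
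E_{k+1}\ge\Bigl(0.83\sqrt h-\frac{2.5k}{\sqrt h}\Bigr)E_k\ge0.82\sqrt h\,E_k>0 .
\end{equation}
The second inequality holds because $k\le h/299$. For the first we use
induction, which gives $0<E_{k-j}\le(0.82\sqrt h)^{-j}E_k$. Since
$k\le\frac23\sqrt h$, the sum in the recurrence has absolute value at most
\[
E_k\sum_{j\ge1}\frac{0.63^{\,j-1}k^j}{(0.82\sqrt h)^j}
=\frac{kE_k}{0.82\sqrt h-0.63k}\le\frac{2.5k}{\sqrt h}\,E_k .
\]
This proves~\eqref{eq:ratio}. The numbers $u_k=2.5k/(0.83h)$ are less than
$0.0101$, so $1-u_k\ge\exp(-1.011u_k)$. Multiplying the
inequalities~\eqref{eq:ratio} gives the result.
\end{proof}

\section{Probabilistic lower bounds}\label{sec:bounds}

We begin with the consequences of the one-stage construction.

\begin{theorem}\label{thm:step}
Every nonsingular sign matrix $A$ of order $m\ge1$ is a submatrix of a sign
matrix $\widetilde A$ of order $m+1$ with
$|\det\widetilde A|\ge\mu(m)|\det A|$. Such a matrix can be computed from $A$ in
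deterministic polynomial time. In particular, $D(m+1)\ge\mu(m)D(m)$.
\end{theorem}
\begin{proof}
Existence follows from Lemma~\ref{lem:one} and Lemma~\ref{lem:Schur} with $d=1$.
For the algorithm, use the method of conditional expectations~\cite{AS}: fix
$b_1,b_2,\ldots$ in turn, never letting the conditional expectation of
$c^TA^{-1}b=\sum_{i,j}(A^{-1})_{ij}c_ib_j$ decrease. Given $b_1,\ldots,b_k$,
each $\E[c_ib_j]$ is a signed sum of $O(m)$ binomial probabilities. These
numbers and the entries of $A^{-1}$ can be computed exactly in polynomial time.
\end{proof}

\begin{corollary}\label{cor:conj}
Let $A$ be any Hadamard matrix, of order $h$, and let $n=h+d$ with $d\ge1$.
In time polynomial in $n$, one can deterministically extend $A$ to a sign matrix
$\widetilde A$ of order $n$ with
\begin{equation}\label{eq:product}
|\det\widetilde A|\ge h^{h/2}\prod_{m=h}^{n-1}\mu(m)
>\left(\frac2{\pi e}\right)^{d/2}n^{n/2}.
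\end{equation}
If $n\le1360$, then also $|\det\widetilde A|>2^{-d}n^{n/2}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:step} $d$ times. In passing from order $m$ to order
$m+1$, the ratio of the determinant to the Hadamard bound is multiplied by at
least
\[
\frac{\mu(m)}{\sqrt{m+1}\,(1+1/m)^{m/2}}>\frac{c_0+t-c_0t^2}{\sqrt e}\,,
\qquad t=\frac1{\sqrt{m+1}}\,,
\]
by Lemma~\ref{lem:mu}. The right side exceeds $c_0/\sqrt e=(2/(\pi e))^{1/2}$.
The concave function $t-c_0t^2$ exceeds $0.0265$ at $t=1360^{-1/2}$ and at
$t=1$, hence between these points. As $\sqrt e/2-c_0<0.0265$, every factor
exceeds $1/2$ when $n\le1360$.
\end{proof}

This proves the conjecture of~\cite{BOS}, even without the assumption that $h$
is maximal. We turn to the two-stage construction.

\begin{proposition}\label{prop:mean}
Let $A$ be a Hadamard matrix of order $h\ge1360$. In the construction of
\S\ref{subsec:details}, $\ \E|y_i|\ge0.83-\eta$ for every $i$.
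\end{proposition}
\begin{proof}
As explained in \S\ref{subsec:details}, we may take $i=1$. We replace the
second-stage noise by a normal variable, then make its variance constant, and
then make $P$ constant.

Put $\sigma=\eta\sqrt V$ and condition on $\xi$. If $V\ge100$, then
Lemma~\ref{lem:normal} with $\theta=1$ gives
\[
\E\bigl[|y_1|\bigm|\xi\bigr]\ge\E\bigl[|F+\sigma Z|\bigm|\xi\bigr]-0.283\eta .
\]
If $V<100$, the same holds with $8\eta$ in place of $0.283\eta$, because the
left side is at least $|F|$ and $c_0\sigma<8\eta$. In that case $\Delta>0.2135$,
which by~\eqref{eq:Delta} has probability less than $0.004$. Hence
\begin{equation}\label{eq:s1}
\E|y_1|\ge\E|F+\sigma Z|-0.32\eta .
\end{equation}

For fixed $t$, the function $\sigma\mapsto\E|t+\sigma Z|$ is nondecreasing on
$[0,\infty)$ and has Lipschitz constant $c_0$. Since
$\Delta=\sigma_0^2-\sigma^2$, we have $|\sigma_0-\sigma|\le|\Delta|/\sigma_0$ and
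\[
\sigma_0-\sigma=\frac{\Delta+(\sigma_0-\sigma)^2}{2\sigma_0}
\le\frac{\Delta_+}{2\sigma_0}+\frac{\Delta^2}{2\sigma_0^3}\,.
\]
By~\eqref{eq:Delta},
$\E[\Delta_+]=\frac12(\E|\Delta|+\E[\Delta])\le0.27\eta$, and then
$\E[(\sigma_0-\sigma)_+]\le0.272\eta$. Therefore
\begin{equation}\label{eq:s2}
\E|F+\sigma Z|\ge\E[\psi(F)]-0.22\eta .
\end{equation}

Averaging over $\xi_1$, and using that $\psi$ is even and convex, we get
\[
\E[\psi(F)]=\tfrac12\E[\psi(P+Y)+\psi(P-Y)]
\ge\E[\chi(Y)]+\E[\lambda(Y)(P-\alpha_0)],
\]
where $\lambda(t)=\frac12(\psi'(\alpha_0+t)+\psi'(\alpha_0-t))$. We have
$|\lambda|\le1$ and $|\lambda'|\le\frac12\max\psi''<0.745$. The last expectation
equals
\[
\E\bigl[(\lambda(Y)-\lambda(0))(P-\E[P])\bigr]+(\E[P]-\alpha_0)\,\E[\lambda(Y)].
\]
By~\eqref{eq:P} and~\eqref{eq:Y}, its absolute value is at most
$0.745\cdot0.378\cdot0.884\,\eta+0.92\eta^2$. Thus
\begin{equation}\label{eq:s3}
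\E[\psi(F)]\ge\E[\chi(Y)]-0.28\eta .
\end{equation}

Finally, Lemmas~\ref{lem:convex} and~\ref{lem:tail}, with~\eqref{eq:Y}
and~\eqref{eq:value}, give
\begin{equation}\label{eq:s4}
\E[\chi(Y)]\ge\chi(0)+\beta(w_0-4.7\eta^2)-0.00224-0.17\eta\ge0.8312-0.21\eta .
\end{equation}
Combining~\eqref{eq:s1}--\eqref{eq:s4}, we have
$\E|y_1|\ge0.8312-1.03\eta\ge0.83-\eta$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $A$ be a Hadamard matrix of order $h$, let $d\ge1$ satisfy~\eqref{eq:range},
and put $n=h+d$. Then $A$ is a submatrix of a sign matrix $\widetilde A$ of
order $n$ with
\[
\frac{|\det\widetilde A|}{n^{n/2}}\ge
\left(\frac{0.83}{\sqrt e}\right)^d\exp\left(-\frac{1.78\,d^2}h\right).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:corr}(a), equation~\eqref{eq:gain} and
Proposition~\ref{prop:mean}, the two-stage construction satisfies the
hypotheses of Lemma~\ref{lem:det}. Choose $B$ and $C$ for which
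$\det(I+CA^{-1}B)$ is at least its mean. Lemma~\ref{lem:Schur} gives
\[
|\det\widetilde A|\ge0.83^d\,h^{n/2}\exp(-1.53\,d^2/h).
\]
The inequality $(1+u)\ln(1+u)\le u+u^2/2$, with $u=d/h$, shows that
$(h/n)^{n/2}\ge\exp(-d/2-d^2/(4h))$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:all}
Let $n\ge1$, let $h$ be the largest Hadamard order not exceeding $n$, and let
$d=n-h$. Then
\[
\Dbar(n)\ge2^{-d}.
\]
If $d>0$, then every Hadamard matrix of order $h$ is a submatrix of a sign
matrix $\widetilde A$ of order $n$ with $|\det\widetilde A|>2^{-d}n^{n/2}$.
\end{theorem}
\begin{proof}
There is nothing to prove if $d=0$. For $n\le1360$ use
Corollary~\ref{cor:conj}. For $n>1360$, Lemma~\ref{lem:gaps} allows us to apply
Theorem~\ref{thm:two}, and
\[
\frac{0.83}{\sqrt e}\exp\left(-\frac{1.78\,d}h\right)
\ge\frac{0.83}{\sqrt e}\exp\left(-\frac{1.78}{299}\right)=0.5004\ldots>\frac12\,.
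\qedhere
\]
\end{proof}

\begin{corollary}
If $n-1$ is a Hadamard order, then $\Dbar(n)>1/2$. If the Hadamard conjecture
is true, then $\Dbar(n)>1/8$ for every $n$.
\end{corollary}
\begin{proof}
We have $d\le1$ in the first case and $d\le3$ in the second.
\end{proof}

\begin{remark}\label{rem:limit}
No choice of border can give a base larger than $e^{-1/2}=0.6065\ldots$.
Indeed, if $A$ is a Hadamard matrix of order $h$ and $B$, $C$ are sign matrices,
then the inequalities of Cauchy--Schwarz and Hadamard give
\[
|\det(CA^{-1}B)|\le h^{-d/2}\bigl(\det(CC^T)\det(B^TB)\bigr)^{1/2}\le h^{d/2}.
\]
The entries of $CA^{-1}B$ have size at most $h^{1/2}$, so the corner block
changes this determinant by $O_d(h^{(d-1)/2})$. Hence every sign matrix
$\widetilde A$ of order $n=h+d$ containing $A$ has
$|\det\widetilde A|/n^{n/2}\le e^{-d/2}+O_d(h^{-1/2})$. In particular, the
conjecture of Rokicki \emph{et al.}\ for $d\ge2$ is out of reach of bordering.
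So is the base $\sqrt{2/e}=0.8577\ldots$ suggested in~\cite{BOS}. That base
cannot be valid for all $n$ in any case: $D(9)=14336$ (see~\cite{BEHO}), so
$\Dbar(9)=0.728\ldots$.
\end{remark}

\section{Numerical examples}\label{sec:numerical}

The bounds in~\cite[\S9]{BOS} are tabulated as lower bounds on the ratio
$D(h+d)/(h^{h/2}\mu(h)^d)$, and are all less than $1$. Since $\mu$ is
nondecreasing, the bound given by~\eqref{eq:product} is always at least $1$.
Table~\ref{tab:ratio} compares the two in the cases treated there.
(Order $668$ is now known to be a Hadamard order, so the first two columns
serve only for comparison.)

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$(h,d)$&$(664,4)$&$(664,7)$&$(996,2)$&$(996,3)$\\
\hline
Best bound in~\cite{BOS}&$0.7990$&$0.1667$&$0.9985$&$0.9910$\\
Corollary~\ref{cor:conj}&$1.0057$&$1.0173$&$1.0009$&$1.0019$\\
\hline
\end{tabular}
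\caption{Lower bounds on $D(h+d)/(h^{h/2}\mu(h)^d)$.}\label{tab:ratio}
\end{table}

The smallest multiple of $4$ for which no Hadamard matrix is known
is $2396$, according to~\cite{EKLO}. Theorem~\ref{thm:all} gives
$\Dbar(n)>1/8$ for all $n<2396$, and $\Dbar(2396)>1/16$.
Table~\ref{tab:base} compares the bound conjectured in~\cite{BOS}, the bound
proved here, and the limit of bordering from Remark~\ref{rem:limit}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$d$&$1$&$2$&$3$&$4$&$7$\\
\hline
$(2/(\pi e))^{d/2}$&$0.4839$&$0.2342$&$0.1133$&$0.0548$&$0.0062$\\
$2^{-d}$&$0.5000$&$0.2500$&$0.1250$&$0.0625$&$0.0078$\\
$e^{-d/2}$&$0.6065$&$0.3679$&$0.2231$&$0.1353$&$0.0302$\\
\hline
\end{tabular}
\caption{Lower bounds on $\Dbar(h+d)$, and the limit of bordering.}\label{tab:base}
\end{table}

\end{document}
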